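# Witt vectors and the centre of a quantum Coulomb branch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lonergan proved that a quantum Coulomb branch contains a central copy of the classical Coulomb branch, in homology modulo $p$ and in $K$-theory at a root of unity. We compute the entire centre after an arbitrary base change. In Lonergan's two settings it is exactly the classical Coulomb branch. Modulo $p^n$ it is a ring of Witt vectors of the classical Coulomb branch, and modulo $q^m-1$ it is a ring of $q$-Witt vectors. We also prove an Azumaya property over the smooth locus. The $K$-theoretic centre is computed over $\mathbb Z$ for every connected reductive group and every representation. In homology we invert a few primes attached to the group, and none for quiver gauge theories.

## 1. Introduction

### 1.1. Setting

Let $G$ be a connected complex reductive group of rank $r$, with maximal torus $T$ and Weyl group $W$. Let $\tilde G$ be a connected reductive group containing $G$ as a normal subgroup, such that $\tilde G/G$ is a torus. This is the flavour torus, and it may be trivial. Let $\mathbf N$ be a finite-dimensional representation of $\tilde G$, and let $\mathcal R$ be the Braverman–Finkelberg–Nakajima space of $(G,\mathbf N)$ [BFN]. We treat two convolution algebras.

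**(K)** $\mathcal A=K^{\tilde G_{\mathcal O}\rtimes\mathbb C^*}(\mathcal R)$. Here $R=\mathbb Z$, the loop parameter is $q$, and we put $\hbar=1-q$.

**(H)** $\mathcal A=H_*^{\tilde G_{\mathcal O}\rtimes\mathbb C^*}(\mathcal R;R)$ with $R=\mathbb Z[1/\tau]$. The loop parameter is $\hbar$, and we put $q=1$. The integer $\tau$ is the product of the torsion primes of $G$, multiplied by $2$ if some root is divisible by $2$ in $X^*(T)$. For products of general linear groups, $\tau=1$.

In both cases $\mathcal A$ is an algebra over the ring $C$, the $(\tilde G/G)\times\mathbb C^*$-equivariant $K$-theory or cohomology of a point. Put
$$\hbar_m=(1+q+\dots+q^{m-1})\hbar .$$
This is $1-q^m$ in (K) and $m\hbar$ in (H). For a $C$-module $L$ and a commutative $C$-algebra $k$, write $L_m=L/\hbar_mL$ and $L_k=k\otimes_CL$. The commutative ring $A=\mathcal A_1$ is the classical Coulomb branch algebra.

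### 1.2. Previous results

Lonergan [L] used Steenrod's construction to produce a central lift of Frobenius $A/p\to Z(\mathcal A/p)$ in homology. He also produced a central embedding $A\to Z(\mathcal A/\Phi_n(q))$ in $K$-theory. He remarks [L, §4.1] that his homological construction gives non-additive maps modulo any integer, and that reducing them until they are additive gives nothing new. His maps are used by Webster [We] and Bai–Lee [BL].

Frobenius-constant quantizations of smooth symplectic varieties give Azumaya algebras [BK, BV]. Webster [We] applies this theory to Coulomb branches that have BFN resolutions. Centres and Azumaya loci are also known for particular related families; see for example [BC, Ga, GJS, VV].

Over $\mathbb Z/p^n$, Stewart–Vologodsky [SV] identify the centre with Witt vectors for differential operators on smooth varieties and, for odd $p$, for deformations satisfying a non-degeneracy condition. Generalized Weyl algebras are studied in [MT]. Wagner [Wa] introduced $q$-Witt vectors and related them to the cohomology of $q$-Hodge complexes modulo $q^m-1$.

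For general $(G,\mathbf N)$, the best result on the centre that I know of is the existence of Lonergan's central subalgebras.

### 1.3. Results

Let $\mathbb W_m(A)$ be the ring of big Witt vectors for the set of divisors of $m$. Write $[a]$, $V_c$ and $\mathrm{Fr}_c$ for the Teichmüller, Verschiebung and Frobenius maps.

**Theorem A.** There are ring homomorphisms $\Theta_m:\mathbb W_m(A)\to Z(\mathcal A_m)$, $m\ge1$, with $\Theta_1=\mathrm{id}$, such that for $d\mid m$
$$\Theta_m\circ V_{m/d}=\frac{\hbar_m}{\hbar_d}\,\Theta_d,\qquad \Theta_d\circ\mathrm{Fr}_{m/d}=\Theta_m \bmod \hbar_d .\tag{1}$$

We call $N_m(a)=\Theta_m([a])$ the *norm* of $a$. It is multiplicative, and $N_m(a)\equiv N_d(a^{m/d})$ modulo $\hbar_d$ for $d\mid m$. The main theorem says that the norms account for the whole centre over every base ring.

**Theorem B.** There are elements $a_j\in A$ ($j\in J$), and lifts $E_{j,m}\in\mathcal A$ of $N_m(a_j)$ ($m\geq 1$), such that $1$ and the $E_{j,m}$ form a $C$-basis of $\mathcal A$, and for **every** commutative $C$-algebra $k$
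$$Z(\mathcal A_k)=k\cdot 1\ \oplus\bigoplus_{j\in J,\ m\ge1}\operatorname{Ann}_k(\hbar_m)\,E_{j,m}.$$

**Corollary C.**

1. Let $n\ge2$, with $n$ prime in case (H). Suppose that $\Phi_n(q)=0$ in $k$ and that $\hbar_1,\dots,\hbar_{n-1}$ are non-zero-divisors in $k$. Then $F=N_n:A\to\mathcal A_k$ is a ring homomorphism, and it induces an isomorphism
$$k\otimes_{F,\,C_1}A\ \cong\ Z(\mathcal A_k).$$
In particular, for $\tilde G=G$, we get $Z(\mathcal A/p)\cong(A/p)[\hbar]$ in (H) and $Z(\mathcal A/\Phi_n(q))\cong A\otimes\mathbb Z[\zeta_n]$ in (K).
2. In (H) with $\tilde G=G$, let $p\nmid\tau$ be a prime, possibly $2$. Then $Z(\mathcal A/(p^n,\hbar-1))$ is isomorphic to the ring $\mathsf W_n(A/p)$ of $p$-typical Witt vectors of length $n$.
3. In (K) with $\tilde G=G$, the centre $Z(\mathcal A/(q^m-1))$ is isomorphic to Wagner's ring $q\text{-}\mathbb W_m(A)$, for every $m\ge1$.

No smoothness, normality or genericity is assumed in these statements.

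**Theorem D.** In Corollary C(1), let $k$ be an algebraically closed field. In (H), assume that no nonzero $T$-weight of $\mathbf N$ is divisible by $n=\operatorname{char}k$. Put $Z=Z(\mathcal A_k)$.

1. The ring $Z$ is a finitely generated domain of dimension $2r$. The algebra $\mathcal A_k$ is finite over $Z$, and is Azumaya of rank $n^{2r}$ outside a closed subset of codimension at least $2$.
2. If $|W|$ is invertible in $k$, then $\mathcal A_k$ is a maximal Cohen–Macaulay $Z$-module and is Azumaya over the whole smooth locus of $\operatorname{Spec}Z$.

The proofs do not use Lonergan's construction. After abelianization, $F$ is given by the same formulas as his maps; compare (5) below with [L, §4.3] and [We, §3.1]. He states his homological theorem for all odd primes, whereas our homological results exclude the primes dividing $\tau$. Section 7 shows that Corollary C(1) can fail at a torsion prime.

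Several ideas are borrowed. Reduction to codimension one comes from [BFN], and the extra mass parameter from Teleman [Te]. Proposition 3 is a version modulo $\hbar_m$ of residue descriptions such as Klyuev's [Kl]. Assembling norms into a homomorphism out of Witt vectors follows the pattern of Tambara functors [Br].

## 2. Preliminaries

### 2.1. Coefficient rings

Let $\tilde T\supset T$ be a maximal torus of $\tilde G$. Put $X=X^*(\tilde T)$, $X_0=X^*(\tilde G/G)$ and $\Lambda=X_*(T)$. Choose a splitting $X=X_0\oplus X'$, identify $X'$ with $X^*(T)$, and fix a basis $\chi_1,\dots,\chi_r$ of $X'$.

Let $\hat X=X\oplus\mathbb Z\delta$, where $\delta$ is the weight of the loop coordinate. The *affine roots* are the elements $\alpha+j\delta$ with $\alpha$ a root and $j\in\mathbb Z$. The group $\hat W=\Lambda\rtimes W$ acts on $\hat X$, fixing $\delta$, with $t^\lambda(\chi)=\chi+\langle\chi,\lambda\rangle\delta$. The reflection in $\alpha+j\delta$ is $s_{\alpha+j\delta}=t^{j\alpha^\vee}s_\alpha$.

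We define a ring $P$ with elements $\beta$, $e^\gamma$ and $x_\gamma$ ($\gamma\in\hat X$) in three cases. The third is auxiliary and is modelled on connective $K$-theory.

* **(K)** $P=\mathbb Z[\hat X]$, $\beta=1$, $x_\gamma=1-e^\gamma$. Here $e^\gamma$ is the class of the character $-\gamma$, so that $x_\gamma$ is the Euler class of $\gamma$.
* **(H)** $P=\operatorname{Sym}_R\hat X$, $\beta=0$, $e^\gamma=1$, $x_\gamma=\gamma$.
* **(U)** $R=\mathbb Z[1/\tau]$, and $P\subset R[\beta^{\pm1}][\hat X]$ is the $R$-subalgebra generated by the variable $\beta$ and all $x_\gamma=(1-e^\gamma)/\beta$.

In every case
$$e^\gamma=1-\beta x_\gamma,\qquad x_{\gamma+\eta}=x_\gamma+e^\gamma x_\eta,\qquad q=e^\delta,\qquad\hbar_m=x_{m\delta}.$$
The last formula defines $\hbar_m$ for all $m\in\mathbb Z$. The ring $C$ is generated over $R[\beta]$ by the $x_\gamma$ with $\gamma\in X_0\oplus\mathbb Z\delta$. With $x_i=x_{\chi_i}$, the ring $P$ is the polynomial ring $C[x_1,\dots,x_r]$ with the elements $1-\beta x_i$ inverted.

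Case (H) is case (U) modulo $\beta$. These two cases are graded by $\deg x_\gamma=1$ and $\deg\beta=-1$.

**Lemma 1.** For every affine root $\gamma$ and every $C$-algebra $k$, the element $x_\gamma$ is a non-zero-divisor in $P_k$.

*Proof.* Up to a unit, $x_\gamma$ is a polynomial in the $x_i$ over $C$. Let $\gamma=\alpha+j\delta$ and $\bar\alpha=\alpha|_T$. Over a residue field of $C$ with $\beta\neq0$, the element $x_\gamma$ is a nonzero multiple of $1-ce^{\bar\alpha}$ for a scalar $c$. Over a residue field with $\beta=0$ it is $\bar\alpha+c$. Both are nonzero, the second by the choice of $\tau$. So the coefficients of the polynomial generate the unit ideal of $C$. By McCoy's theorem it is a non-zero-divisor over every $k$. ∎

Put $\partial_\gamma=x_\gamma^{-1}(1-s_\gamma)$. This operator preserves $P$.

### 2.2. Invariants

Work in (K) or (H). For a dominant coweight $\lambda$, let $W_\lambda$ be its stabilizer and put $B_\lambda=P^{W_\lambda}$. We choose a $C$-basis $\{b_v\}_{v\in I_\lambda}$ of $B_\lambda$ and a partial order on $I_\lambda$, both depending only on $W_\lambda$.

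In (K), let $I_\lambda\subset X'$ be the set of $W_\lambda$-dominant weights. Order $X'$ by dominance for the root system of $W_\lambda$. Let $b_v$ be the sum of the $W_\lambda$-orbit of $e^v$. Then
$$b_v\in e^v+\sum_{u\in X',\,u<v}Ce^u .$$

In (H), put $\bar P=\operatorname{Sym}_RX^*(T)=R[x_1,\dots,x_r]$. Let $\partial$ be the Demazure operator of the longest element of $W_\lambda$. Since the torsion primes are inverted, Demazure's theorems [De] give the following:

* there is a homogeneous $\bar\theta\in\bar P$ with $\partial\bar\theta=1$;
* $\bar P^{W_\lambda}=R[\bar g_1,\dots,\bar g_r]$ is a polynomial ring on homogeneous generators;
* $\bar P$ is free of rank $|W_\lambda|$ over $\bar P^{W_\lambda}$.

Lift $\bar\theta$ to a homogeneous $\theta\in P$. Then $\rho(f)=\partial(\theta f)$ is a $B_\lambda$-linear projection $P\to B_\lambda$, compatible with the analogous projection for $\bar P$. Hence the $\bar g_i$ lift to homogeneous $g_i\in B_\lambda$, and graded Nakayama gives $B_\lambda=C[g_1,\dots,g_r]$. Put $I_\lambda=\mathbb N^r$ and $b_v=\prod g_i^{v_i}$. Declare $u<v$ if $\deg b_u<\deg b_v$.

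**Lemma 2.**

(a) For every $C$-algebra $k$, the map $B_{\lambda,k}\to(P_k)^{W_\lambda}$ is bijective.

(b) In (H), the group $W_\lambda$ acts faithfully on $\bar P/p$ for every prime $p\nmid\tau$. The Jacobian $\det(\partial\bar g_i/\partial x_l)$ is a non-zero-divisor in $k[x_1,\dots,x_r]$ for every $R$-algebra $k$.

*Proof.* (a) In (K), the group $W_\lambda$ permutes the $C$-basis $\{e^u: u\in W_\lambda v,\ v\in I_\lambda\}$ of $P$, so the claim is clear.

In (H), the projection $\rho$ gives injectivity. If $f\in P_k$ is invariant, then $\partial_\alpha f=0$ for the roots $\alpha$ of $W_\lambda$, by Lemma 1. The Leibniz rule then gives $\rho(f)=f$.

(b) The kernel $K$ of the action modulo $p$ is a finite subgroup of a level $p$ congruence subgroup, so it is a $p$-group. If $K\ne1$, then $\sum_{w\in K}\operatorname{sgn}(w)\equiv0 \pmod p$. Hence $\sum_{w\in W_\lambda}\operatorname{sgn}(w)w$ vanishes on $\bar P/p$. But this operator sends $\bar\theta$ to the product of the positive roots of $W_\lambda$, which is nonzero modulo $p$. So $K=1$.

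The extension $\mathbb F_p(x)/\mathbb F_p(\bar g)$ has degree $|W_\lambda|$. It is therefore Galois, hence separable, and the Jacobian is nonzero modulo $p$. As this holds for all $p\nmid\tau$, McCoy's theorem applies. ∎

### 2.3. Difference operators

In all three cases, let $Q$ be $P$ with the $x_\gamma$ inverted for all affine roots $\gamma$. Let
$$\mathcal D=Q\rtimes\Lambda=\bigoplus_\lambda Q\,t^\lambda,\qquad t^\lambda f={}^\lambda\! f\,t^\lambda,$$
where ${}^\lambda\! f$ denotes the action of $t^\lambda$ on $f$. The *support* of $y=\sum y_\lambda t^\lambda$ is $\{\lambda:y_\lambda\ne0\}$. We write $\le$ for the dominance order on $\Lambda$, and $\mu^+$ for the dominant conjugate of $\mu$.

The group $\hat W$ acts on $\mathcal D$. Translations act by left multiplication, and $w(ft^\lambda)=w(f)t^{w\lambda}$ for $w\in W$. So the operators $\partial_\gamma$ act on $\mathcal D$ as well.

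Define
$$\mathsf e_\lambda=\prod_{\chi}\ \prod_{\langle\chi,\lambda\rangle\le j<0}x_{\chi+j\delta},\qquad \mathsf d_\lambda=\prod_{\alpha}\ \prod_{0\le j<\langle\alpha,\lambda\rangle}x_{\alpha+j\delta}.$$
Here $\chi$ runs over the weights of $\mathbf N$ with multiplicity, and $\alpha$ over the roots. Put $\mathcal E=\bigoplus_\lambda Q\,\mathsf e_\lambda t^\lambda$, and let $\mathcal E_m$ denote its image in $\mathcal D_m$.

We recall the nil-Hecke calculus of Kostant–Kumar [KK]. For the simple affine roots, the operators $\partial_i$ satisfy the braid relations and $\partial_i^2=\beta\partial_i$. (In (U) they are $\beta$ times the $K$-theoretic operators.) So $\partial_w$ is defined for all $w\in\hat W$, with elements of length zero acting as themselves.

For $\mu\in\Lambda$ put $\xi_\mu=\partial_w(1)$, where $w$ is the shortest element of $t^\mu W$. For the other elements of this coset, $\partial_w(1)=0$. By the Leibniz rule,
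$$\mathcal M=\bigoplus_\mu P\,\xi_\mu$$
is the smallest $P$-submodule of $\mathcal D$ that contains $1$ and is stable under $\hat W$ and all $\partial_\gamma$.

Let $\preceq$ be the Bruhat order on $\Lambda=\hat W/W$. It satisfies $\mu\preceq\mu^+$, and $\nu\preceq\mu$ implies $\nu^+\le\mu^+$. The element $\xi_\mu$ is supported in $\{\nu\preceq\mu\}$. Its coefficient at $\mu$ is $\pm\prod x_\gamma^{-1}$, the product over the positive affine roots with $w^{-1}\gamma<0$. For dominant $\mu$ this coefficient is $\pm\mathsf d_\mu^{-1}$.

In particular the $\xi_\mu$ form a $Q$-basis of $\mathcal D$. By Lemma 1, $\mathcal M_m\subset\mathcal D_m$.

### 2.4. The geometric input

In (K) and (H) we use the following standard facts about abelianization. See [BFN, §§4–6] for homology, and [FT, §8] and [SSWX, §2] for the $K$-theoretic version.

**(G1)** There is an injective homomorphism of $C$-algebras $\mathcal A\to\mathcal D^W$. It is obtained by pushing forward from $\mathcal R$ to the vector bundle $\mathcal T$ over the affine Grassmannian $\mathrm{Gr}$, applying the Thom isomorphism, and expanding in the classes $t^\lambda$ of the torus-fixed points.

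**(G2)** Its image lies in $\mathcal M\cap\mathcal E$.

**(G3)** For dominant $\lambda$, let $\mathcal A_{\le\lambda}$ consist of the classes supported over $\overline{\mathrm{Gr}^\lambda}$. These submodules span $\mathcal A$, and the elements of $\mathcal A_{\le\lambda}$ have support in $\{\mu\le\lambda\}$. Restriction to the open stratum gives an isomorphism $\mathcal A_{\le\lambda}/\mathcal A_{<\lambda}\cong B_\lambda$, which we call the *symbol*. If $y$ has symbol $f$, then $y_\lambda=f\,\mathsf e_\lambda/\mathsf d_\lambda$.

These facts are usually stated with complex coefficients. They hold over $R$ for the following reasons.

* The stratum over $\mathrm{Gr}^\lambda$ is an iterated affine bundle over a partial flag variety. Its equivariant homology or $K$-theory is therefore $B_\lambda$. In (H) this uses that the torsion primes are inverted.
* The localization sequences are short exact, by parity in (H) and by cellularity in (K). So all groups are torsion-free, and identities can be checked over $\mathbb C$.
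* The torus-equivariant theory of $\mathrm{Gr}$ is spanned by Bott–Samelson classes. These are obtained from point classes by the operators $\beta-\partial_i$, which gives $\mathcal A\subset\mathcal M$.
* After inverting the affine roots, the torus-equivariant theory of $\mathcal R$ is spanned by the classes of the fibres over the fixed points. These classes map to $\mathsf e_\lambda t^\lambda$, which gives $\mathcal A\subset\mathcal E$.

Choose $C$-linear sections $M_\lambda:B_\lambda\to\mathcal A_{\le\lambda}$ of the symbol. Then $\mathcal A_k=\bigoplus_\lambda M_\lambda(B_{\lambda,k})$ for every $k$.

Fix a finite $W$-stable set $\Xi\subset X^*(T)\setminus\{0\}$ that spans $X^*(T)_{\mathbb Q}$ and contains the roots and the nonzero $T$-weights of $\mathbf N$. A *chamber* is a chamber of the hyperplane arrangement defined by $\Xi$ in $\Lambda_{\mathbb R}$.

By (G3), $\mathcal A_{\le\lambda}\mathcal A_{\le\mu}\subset\mathcal A_{\le\lambda+\mu}$. Suppose that the dominant coweights $\lambda,\mu$ lie in a common closed chamber. Then $\mathsf e_{\lambda+\mu}=\mathsf e_\lambda\,{}^\lambda\mathsf e_\mu$ and $\mathsf d_{\lambda+\mu}=\mathsf d_\lambda\,{}^\lambda\mathsf d_\mu$. Comparing coefficients of $t^{\lambda+\mu}$ gives
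$$M_\lambda(f)M_\mu(g)\equiv M_{\lambda+\mu}(f\cdot{}^\lambda\! g)\pmod{\mathcal A_{<\lambda+\mu}}.\tag{2}$$
This identity holds in $\mathcal A$, so it holds after every base change.

### 2.5. The algebra modulo $\hbar_m$

*Adding a mass* means replacing $\tilde G$ by $\tilde G\times\mathbb C^*$, where the new factor scales $\mathbf N$ by its tautological character $\epsilon$. By (G3), the original algebra is the quotient of the new one by $x_\epsilon$, compatibly with filtrations and symbols.

**Proposition 3.** Suppose a mass has been added. Then $\mathcal A_m\to\mathcal D_m$ is injective, with image $(\mathcal M_m)^W\cap\mathcal E_m$. An element of $\mathcal A_m$ lies in $(\mathcal A_{\le\lambda})_m$ if and only if it is supported in $\{\mu\le\lambda\}$.

*Proof.* In (H), $\mathsf e_\lambda$ is a monic polynomial in $\epsilon$. In (K) it is a polynomial in $e^\epsilon$ whose extreme coefficients are units. So $\mathsf e_\lambda$ is a non-zero-divisor in $P_m$. Moreover $P_m/\mathsf e_\lambda$ is free over the ring $P_m$ formed before adding the mass. Lemma 1 therefore gives
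$$P_m\cap\mathsf e_\lambda Q_m=\mathsf e_\lambda P_m.\tag{3}$$

Let $y=\sum M_\mu(f_\mu)\in\mathcal A_m$, and let $\lambda$ be maximal with $f_\lambda\ne0$. Then $y_\lambda=f_\lambda\mathsf e_\lambda/\mathsf d_\lambda\ne0$ by Lemma 2(a). This proves injectivity and the last assertion.

The image is contained in $(\mathcal M_m)^W\cap\mathcal E_m$ by (G1) and (G2). Conversely, let $0\ne y\in(\mathcal M_m)^W\cap\mathcal E_m$. We induct on the size of the finite set $S$ of dominant coweights that are $\le$ some element of the support of $y$.

Let $\lambda$ be maximal in $S$. The support is $W$-stable, so it contains $\lambda$. If $\mu\succeq\lambda$ is in the support, then $\mu^+\geq\lambda$, so $\mu^+=\lambda$ and $\mu\preceq\lambda$. Thus $\lambda$ is Bruhat-maximal in the support.

Expanding $y$ in the triangular basis $\xi_\mu$ now shows that $\mathsf d_\lambda y_\lambda\in P_m$. By (3), $y_\lambda=f\mathsf e_\lambda/\mathsf d_\lambda$ with $f\in P_m$. The element $f$ is $W_\lambda$-invariant, so $f\in B_{\lambda,m}$ by Lemma 2(a). The set $S$ attached to $y-M_\lambda(f)$ is smaller, which completes the induction. ∎

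## 3. Construction of the norms

Recall that every element of $\mathbb W_m(B)$ is uniquely a sum $\sum_{c\mid m}V_c[y_c]$. The ghost maps $\mathrm{gh}_n=\sum_{c\mid n}c\,y_c^{n/c}$, for $n\mid m$, are ring homomorphisms.

**Lemma 4.** If a commutative ring $I$, possibly without unit, is additively spanned by a set $\Sigma$, then $\mathbb W_m(I)$ is additively spanned by the $V_c[\sigma]$ with $c\mid m$ and $\sigma\in\Sigma$.

*Proof.* Filter $\mathbb W_m(I)$ by the subgroups on which $y_c=0$ for all $c<n$. For $n\mid m$, the map $y\mapsto V_n[y]$ is an additive isomorphism from $I$ onto the $n$-th subquotient. ∎

### 3.1. Norms of difference operators

In §§3.1–3.2 we work in (K) or (U).

The ring $P_m$ has no $\mathbb Z$-torsion, because $\hbar_m$ is nonzero in the domain $P/p$ for each prime $p$ that is not invertible in $R$. Hence $\mathcal D_m$ has no $\mathbb Z$-torsion either.

Put $\varphi_1=\hbar$ and $\varphi_d=\Phi_d(q)$ for $d>1$. Then $\hbar_m=\prod_{d\mid m}\varphi_d$, and the factors are pairwise comaximal over $\mathbb Q$. Writing $L_{(d)}=\mathbb Q\otimes L/\varphi_dL$, we get
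$$\mathcal D_m\subset\mathbb Q\otimes\mathcal D_m=\prod_{d\mid m}\mathcal D_{(d)}.$$
For $d>1$, the element $\beta\hbar=1-q$ is invertible in $P_{(d)}$. So $P_{(d)}=\mathbb Q(\zeta_d)[\beta^{\pm1}][X]$, with $\beta=1$ in (K).

The ring $\mathcal D_1=Q_1[\Lambda]$ is commutative. Let $F_1:\mathcal D_1\to\mathcal D_{(1)}$ be the inclusion. For $d>1$ define $F_d$ by
$$\beta\mapsto\beta^d,\qquad e^\chi\mapsto e^{d\chi},\qquad t^\lambda\mapsto t^{d\lambda}.$$
Then $F_d(x_\chi)=\prod_{i=0}^{d-1}x_{\chi+i\delta}$, which is invertible in $Q_{(d)}$ when $\chi$ is a root. So each $F_d$ is a $W$-equivariant ring homomorphism $\mathcal D_1\to Z(\mathcal D_{(d)})$.

Define a ring homomorphism
$$\Theta_m=(F_d\circ\mathrm{gh}_{m/d})_{d\mid m}:\ \mathbb W_m(\mathcal D_1)\to Z(\mathbb Q\otimes\mathcal D_m),$$
and put
$$N_m(y)=\Theta_m([y])=\big(F_d(y)^{m/d}\big)_{d\mid m}.\tag{4}$$

The identities (1) can be checked in each factor $\mathcal D_{(c)}$, $c\mid m$. For the first, $\hbar_m/\hbar_d$ equals $m/d$ in $P_{(c)}$ if $c\mid d$, and equals $0$ otherwise. Likewise $\mathrm{gh}_{m/c}V_{m/d}$ equals $(m/d)\,\mathrm{gh}_{d/c}$ if $c\mid d$, and $0$ otherwise. The second follows from $\mathrm{gh}_{d/c}\mathrm{Fr}_{m/d}=\mathrm{gh}_{m/c}$.

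From (4) we get
$$N_m(\beta)=\beta^m,\qquad N_m(t^\lambda)=t^{m\lambda},\qquad N_m(x_\chi)=\prod_{i=0}^{m-1}x_{\chi+i\delta}.\tag{5}$$
The class of $x_{\chi+j\delta}$ in $P_m$ depends only on $j$ modulo $m$. Hence
$$N_m(\mathsf e_\lambda)=\mathsf e_{m\lambda},\qquad N_m(\mathsf d_\lambda)=\mathsf d_{m\lambda}.\tag{6}$$

**Lemma 5.** The map $\Theta_m$ takes values in $\mathcal D_m$. The norm $N_m$ maps $C_1$, $P_1$ and $\mathcal E_1$ into $C_m$, $P_m$ and $\mathcal E_m$ respectively.

*Proof.* Lemma 4 and (1) give the following principle. Let $I\subset\mathcal D_1$ be a subring spanned by $\Sigma$, and let $L\subset\mathcal D$ be a $\mathbb Z[q]$-submodule. Suppose that $N_d(\sigma)$ lies in the image of $L$ for all $\sigma\in\Sigma$ and $d\mid m$. Then $\Theta_m(\mathbb W_m(I))$ lies in the image of $L$.

Taking $I=\mathbb Z$ and $\Sigma=\{1\}$ shows that the norm of an integer is represented by a polynomial in $\mathbb Z[q]$. In (U), a polynomial representing $N_m(\tau)$ takes the value $\tau^{m/d}$ at $\zeta_d$ for each $d\mid m$. It is therefore a unit of $R[q]/(q^m-1)$. Thus $N_m(R)\subset C_m$.

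The rings $C_1$, $P_1$, $Q_1$ and $\mathcal D_1$ are spanned by products of elements of $R$ with suitable monomials in $\beta$, $x_\chi$, $x_\alpha^{-1}$ and $t^\lambda$. The principle applies to each of them by (5).

Finally, $\mathcal E_1$ is a subring, because $\mathsf e_{\lambda+\mu}$ divides $\mathsf e_\lambda\mathsf e_\mu$ in $P_1$. It is spanned by the elements $f\mathsf e_\lambda t^\lambda$ with $f\in Q_1$. The principle applies to it by (6). ∎

### 3.2. Cancellation of poles

**Lemma 6.** $N_m(\mathcal M_1)\subset\mathcal M_m$.

*Proof.* **Step 1: a ring containing $\mathcal M_1$.** For a root $\alpha$, put $u_\alpha=(1-t^{\alpha^\vee})/x_\alpha$. Let $\mathcal S_\alpha\subset\mathcal D_1$ be the subring generated by $P_1[\Lambda]$, by $u_\alpha$, and by the $x_{\alpha'}^{-1}$ for roots $\alpha'\ne\pm\alpha$. Since $u_{-\alpha}=e^\alpha t^{-\alpha^\vee}u_\alpha$, we have $\mathcal S_{-\alpha}=\mathcal S_\alpha$. Let $\mathcal S$ be the intersection of the $\mathcal S_\alpha$ inside $\mathcal D_1$. It is a $\hat W$-stable ring containing $P_1$.

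Let $\gamma=\alpha+j\delta$ and $y\in\mathcal S$. Then $\partial_\gamma y=x_\alpha^{-1}(y-s_\gamma y)$ lies in $\mathcal S_{\alpha'}$ for every $\alpha'\ne\pm\alpha$.

Modulo $x_\alpha\mathcal S_\alpha$ we have $t^{\alpha^\vee}\equiv e^\alpha\equiv1$. So the automorphism $s_\alpha$ fixes each generator of $\mathcal S_\alpha$ modulo $x_\alpha$. Hence $s_\gamma y=t^{j\alpha^\vee}s_\alpha y\equiv y$, and $\partial_\gamma y\in\mathcal S_\alpha$ as well.

Thus $\mathcal S$ is stable under all $\partial_\gamma$, and so $\mathcal M_1\subset\mathcal S$.

**Step 2: $F_d(\mathcal S)\subset\mathcal M_{(d)}$.** The module $\mathcal M_{(d)}$ is free over the factorial domain $P_{(d)}$. So it suffices to prove the containment after localizing at a height one prime $\mathfrak p$ of $P_{(d)}$.

If $\mathfrak p$ contains no $x_\gamma$ with $\gamma$ an affine root, then the localization of $\mathcal M_{(d)}$ contains $\mathcal D_{(d)}$, and there is nothing to prove. So suppose $x_\gamma\in\mathfrak p$ with $\gamma=\alpha+j\delta$.

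For $\alpha'\ne\pm\alpha$, the elements $F_d(x_\alpha)$ and $F_d(x_{\alpha'})$ are coprime. This is clear after inverting $\beta$, since $\alpha$ and $\alpha'$ are linearly independent. When $\beta$ is not a unit, it is a prime dividing neither element. So $F_d(x_{\alpha'})$ is a unit at $\mathfrak p$. Also, the $d$ factors $x_{\alpha+i\delta}$ of $F_d(x_\alpha)$ are pairwise comaximal in $P_{(d)}$. So at $\mathfrak p$ the element $F_d(x_\alpha)$ is a unit times $x_\gamma$.

In $P_{(d)}$ we have $x_{\gamma+d\delta}=x_\gamma$, and in $\hat W$ we have $s_{\gamma+d\delta}s_\gamma=t^{d\alpha^\vee}$. Therefore, as operators on $\mathcal D_{(d)}$,
$$x_\gamma^{-1}(1-t^{d\alpha^\vee})=(\partial_{\gamma+d\delta}-\partial_\gamma)\,s_\gamma .$$
The right side preserves $\mathcal M_{(d)}$, and the left side is $P_{(d)}$-linear. So this operator preserves the localization of $\mathcal M_{(d)}$ at $\mathfrak p$. The same holds for multiplication by $t^{d\lambda}$.

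Hence left multiplication by the image under $F_d$ of each generator of $\mathcal S_\alpha$ preserves this localization. Applying these operators to $1$ proves Step 2.

**Step 3: integrality.** Let $y\in\mathcal M_1$. By Lemma 5, $N_m(y)=\sum c_\mu\xi_\mu$ with $c_\mu\in Q_m$. All powers of $y$ lie in $\mathcal S$. So Step 2 and (4) show that some positive integer $n$ satisfies $nc_\mu\in P_m$ for all $\mu$.

Write $c_\mu=f/x$, with $f\in P_m$ and $x$ a product of elements $x_\gamma$ for affine roots $\gamma$. Then $x\cdot nc_\mu=nf$. By Lemma 1, $x$ is a non-zero-divisor in $P_m/n$, so $nc_\mu\in nP_m$. Since $Q_m$ is torsion-free, $c_\mu\in P_m$. ∎

### 3.3. Passage to homology

In (U) we have $N_d(\beta y)=\beta^dN_d(y)$. So $\Theta_m$ maps the kernel of $\mathbb W_m(\mathcal D_1)\to\mathbb W_m(\mathcal D_1/\beta)$ into $\beta\mathcal D_m$. It therefore descends to a ring homomorphism $\mathbb W_m(\mathcal D_1)\to Z(\mathcal D_m)$ in case (H). Formulas (1), (5) and (6), and Lemmas 5 and 6, descend with it.

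The following properties are immediate from (4) in (K) and (U). They follow in (H) by lifting to (U).

* **(N1)** $N_m$ is $W$-equivariant.
* **(N2)** If $y$ is supported in $\{\mu\le\lambda\}$, then $N_m(y)$ is supported in $\{\mu\le m\lambda\}$, and its coefficient at $m\lambda$ is $N_m(y_\lambda)$.
* **(N3)** In (U) and (H), $N_m$ sends homogeneous elements of $P_1$ of degree $s$ to homogeneous elements of degree $ms$.

### 3.4. Proof of Theorem A

First suppose that a mass has been added. By Proposition 3, Lemmas 5 and 6, and (N1), we have $N_d(A)\subset\mathcal A_d$ for all $d$. By (1), $\Theta_m$ then maps $\mathbb W_m(A)$ into $\mathcal A_m$. Its image is central, since it is central in $\mathcal D_m$.

By (5), $N_d(x_\epsilon a)\in x_\epsilon\mathcal A_d$ for all $a\in A$. So $\Theta_m$ descends modulo $x_\epsilon$, exactly as it did modulo $\beta$. This removes the added mass and proves Theorem A. ∎

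The construction also controls symbols. By (N2), (6) and Proposition 3, for $f\in B_{\lambda,1}$,
$$N_m(M_\lambda(f))\equiv M_{m\lambda}(N_m(f))\pmod{(\mathcal A_{<m\lambda})_m}.\tag{7}$$
This holds first with the added mass, and then without it by reduction modulo $x_\epsilon$.

## 4. Proof of Theorem B

### 4.1. The basis

Let $I$ be the set of pairs $i=(\lambda,v)$ with $\lambda$ dominant and $v\in I_\lambda$. Order it lexicographically, first by $\lambda$ and then by $v$. This partial order is well-founded. The elements $Y_i=M_\lambda(b_v)$ form a $C$-basis of $\mathcal A$, and $Y_0=1$.

The set $I$ lies in the lattice $\Lambda\oplus\mathbb Z^r$. Let $J\subset I$ be the set of primitive vectors. Since $I_{m\lambda}=I_\lambda$ is saturated, every nonzero $i\in I$ is uniquely $mj$ with $m\ge1$ and $j\in J$. Let $a_j\in A$ be the class of $Y_j$.

We claim that for $v\in I_\lambda$,
$$N_m(b_v)\in b_{mv}+\sum_{u<mv}C_m\,b_u .$$
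By (N1) and Lemma 2(a), the left side lies in $B_{\lambda,m}$. In (K), formula (4) shows that it lies in $e^{mv}+\sum_{u<mv}C_me^u$, which gives the claim. In (H), it is homogeneous of the same degree as $b_{mv}$ by (N3), and it is congruent to $b_v^m=b_{mv}$ modulo $\hbar$. This again gives the claim.

Together with (7), the claim shows that $N_m(a_j)$ has a lift
$$E_{mj}=E_{j,m}\in Y_{mj}+\sum_{i<mj}C\,Y_i .$$
Put $E_0=1$. By unitriangularity, the $E_i$ form a $C$-basis of $\mathcal A$.

### 4.2. The centre

We have $[E_{j,m},\mathcal A]\subset\hbar_m\mathcal A$. So $cE_{j,m}$ is central in $\mathcal A_k$ whenever $c\hbar_m=0$. This gives one inclusion.

Conversely, let $z=\sum c_iE_i$ be a nonzero central element. Choose $i=(\lambda,v)$ maximal with $c=c_i\neq0$. We will show that $c\hbar_m=0$ if $i=mj$. Then $z-cE_i$ is central, as it also is if $i=0$. The theorem follows by induction on the number of terms.

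The set $H=\{n\in\mathbb Z:c\hbar_n=0\}$ is a subgroup of $\mathbb Z$, because $\hbar_{n+n'}=\hbar_n+q^n\hbar_{n'}$. So it suffices to show that $H$ contains all coordinates of $\lambda$ and of $v$.

Write $z=\sum_\mu M_\mu(f_\mu)$ and $f=f_\lambda=\sum_uc'_ub_u$. By maximality and unitriangularity:

* $f_\mu=0$ for $\mu>\lambda$;
* $c'_v=c$, and $c'_u=0$ for $u>v$.

**The coordinates of $\lambda$.** Choose an open chamber inside the dominant cone whose closure contains $\lambda$. Let $\mu\in\Lambda$ lie in this chamber, so that $B_\mu=B_{\lambda+\mu}=P$. For $g\in P_k$, compare the components of index $\lambda+\mu$ in $zM_\mu(g)=M_\mu(g)z$. By (2),
$$f\cdot{}^\lambda\! g=g\cdot{}^\mu\! f\quad\text{in }P_k.$$
Taking $g=1$ gives ${}^\mu\! f=f$. The lattice points of an open chamber generate $\Lambda$, so $f$ is $\Lambda$-invariant.

Taking $g=x_\chi$ now gives $e^\chi\hbar_{\langle\chi,\lambda\rangle}f=0$. The $b_u$ are linearly independent in $P_k$ by Lemma 2(a). Hence $\langle\chi,\lambda\rangle\in H$ for all $\chi\in X$.

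**The coordinates of $v$ in (K).** The coefficient of $e^v$ in $f$ is $c$. Invariance under $t^\mu$ gives $c\,(q^{\langle v,\mu\rangle}-1)=0$. So $\langle v,\mu\rangle\in H$ for all $\mu\in\Lambda$.

**The coordinates of $v$ in (H).** Put $s=\deg b_v$. As a polynomial in $k[x_1,\dots,x_r]$, the element $f$ has degree at most $s$. Its part of degree $s$ is $h(\bar g_1,\dots,\bar g_r)$, where
$$h(y_1,\dots,y_r)=\sum_{\deg b_u=s}c'_u\,y^u .$$
The polynomial $f$ is invariant under $x_l\mapsto x_l+\hbar$. In degree $s-1$ this says
$$\sum_{a=1}^r\hbar\,\frac{\partial h}{\partial y_a}(\bar g)\,\frac{\partial\bar g_a}{\partial x_l}=0\qquad(1\le l\le r).$$
By Lemma 2(b) and Cramer's rule, $\hbar\,(\partial h/\partial y_a)(\bar g)=0$ for each $a$. The $\bar g_a$ remain algebraically independent over $k$, since $\bar P$ is free over $R[\bar g]$. So $\hbar\,\partial h/\partial y_a=0$. In particular $v_a\hbar\,c=0$, that is, $v_a\in H$ for every $a$.

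This proves Theorem B. ∎

Reducing the basis modulo $\hbar$ gives a consequence that we use below:
$$1\text{ and the powers }a_j^s\ \ (j\in J,\ s\ge1)\text{ form a }C_1\text{-basis of }A.\tag{8}$$

## 5. Proof of Corollary C

**(1)** For $d\mid n$ with $d<n$, the element $\hbar_n/\hbar_d$ is divisible by $\Phi_n(q)$, so it vanishes in $k$. In particular $\hbar_n=0$ in $k$. By (1), the map $\Theta_n:\mathbb W_n(A)\to\mathcal A_k$ kills the images of all $V_c$ with $c>1$. It therefore factors through $\mathrm{gh}_1:\mathbb W_n(A)\to A$. So $F=N_n$ is a ring homomorphism. It maps $C_1$ to $k$ by Lemma 5.

The ideal $\operatorname{Ann}_k(\hbar_m)=\operatorname{Ann}_k(\hbar_{\gcd(m,n)})$ equals $k$ if $n\mid m$, and $0$ otherwise. By Theorem B, the centre has the $k$-basis consisting of $1$ and the elements $E_{j,ns}=F(a_j^s)$. This is the image of the basis (8).

**(2)** Let $k=\mathbb Z/p^n$ with $\hbar=1$. We have $\mathbb W_{p^n}(A)=\mathsf W_{n+1}(A)$. The map $\Theta_{p^n}$ induces a ring homomorphism
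$$\Theta:\mathsf W_{n+1}(A)\to Z(\mathcal A_k),\qquad V^i[a]\mapsto p^iN_{p^{n-i}}(a).$$
By (N3), $N_m(p)=p^m$. So $\Theta$ kills all $V^i[pa]$ and all $V^n[a]$, and it factors through $\mathsf W_n(A/p)$.

For $m\geq1$ put $g=\gcd(m,p^n)$. The summand $\operatorname{Ann}_k(m)E_{j,m}$ is generated by
$$(p^n/g)E_{j,m}=\Theta\big(V_{p^n/g}[a_j^{m/g}]\big).$$
So $\Theta$ is surjective by Theorem B.

The $p$-th power map sends the basis (8) of $A/p$ injectively into itself, so it is injective on $A/p$. Let $y=\sum_{l\ge i}V^l[y_l]$ with $i<n$ and $y_i\notin pA$. Then
$$\Theta(y)\equiv p^i\,F\big(y_i^{\,p^{n-i-1}}\big)\pmod{p^{i+1}},$$
where $F$ is the map of part (1) for the field $\mathbb F_p$ with $\hbar=1$. The right side is nonzero, because $F$ is injective on $A/p$ and $\mathcal A_k$ is free over $k$. So $\Theta$ is injective on $\mathsf W_n(A/p)$.

**(3)** By [Wa, §2.2], $q\text{-}\mathbb W_m(A)$ is the quotient of $\mathbb W_m(A)[q]$ by the relations
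$$(q^d-1)V_{m/d}(y)=0,\qquad V_{m/c}\mathrm{Fr}_{d/c}(y)=\frac{q^d-1}{q^c-1}\,V_{m/d}(y),$$
for $c\mid d\mid m$ and $y\in\mathbb W_d(A)$. By (1), the $\mathbb Z[q]$-linear extension of $\Theta_m$ respects these relations.

By Lemma 4 and (8), $q\text{-}\mathbb W_m(A)$ is spanned over $\mathbb Z[q]$ by the elements $V_{m/c}[1]$ and $V_{m/c}[a_j^s]$. By the second relation, $V_{m/c}[1]$ is a $\mathbb Z[q]$-multiple of $1$. With $n=cs$ and $g=\gcd(m,n)$, the same relation shows that $V_{m/c}[a_j^s]$ is a multiple of
$$y_{j,n}=V_{m/g}[a_j^{n/g}].$$
So the ring is spanned by $1$, which is killed by $q^m-1$, and by the $y_{j,n}$, which are killed by $q^g-1$.

The image of $y_{j,n}$ is $(\hbar_m/\hbar_g)E_{j,n}$. It generates the summand $\operatorname{Ann}_{C_m}(\hbar_n)E_{j,n}\cong\mathbb Z[q]/(q^g-1)$ of Theorem B. The image of $1$ generates the remaining summand $\mathbb Z[q]/(q^m-1)$. The map is therefore bijective. ∎

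## 6. Proof of Theorem D

**Step 1: the generic locus.** By hypothesis, every $\mathsf e_\lambda$ is nonzero in the domain $P_k$. By (G3), $\mathcal A_k$ embeds in the domain $\mathcal D_k$. So $Z$ is a domain.

The group $\Gamma=\Lambda/n\Lambda$ acts freely on $\operatorname{Spec}P_k$ by translations. Its ring of invariants $P^\circ$ is generated by the $e^{\pm n\chi_i}$ in (K), and by the $x_i^n-\hbar^{n-1}x_i$ in (H). Thus $F$ gives a $W$-equivariant isomorphism
$$k\otimes_{F,\,C_1}P_1\cong P^\circ.\tag{9}$$
The algebra $P_k\rtimes\Lambda$ is a crossed product for the $\Gamma$-Galois extension $P^\circ[n\Lambda]\subset P_k[n\Lambda]$. So it is Azumaya of rank $n^{2r}$ over $P^\circ[n\Lambda]$.

The group $W$ acts faithfully on $P^\circ$; in (H) this uses Lemma 2(b). The factors of all the $\mathsf e_\lambda$ and $\mathsf d_\lambda$ form a finite subset of $P_k$. Choose a nonzero $\Delta\in(P^\circ)^W$ that is divisible by these factors and such that $W$ acts freely on $\operatorname{Spec}P^\circ[\Delta^{-1}]$.

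By Lemma 2(a), $\Delta\in B_{0,k}$, so $\Delta\in Z$. Subtracting leading terms as in Proposition 3 gives
$$\mathcal A_k[\Delta^{-1}]=\big(P_k[\Delta^{-1}]\rtimes\Lambda\big)^W.$$
By Galois descent, this is Azumaya of rank $n^{2r}$ over its centre $Z[\Delta^{-1}]$.

**Step 2: a degeneration.** Put $\ell(\lambda)=\sum_{\eta\in\Xi}|\langle\eta,\lambda\rangle|$. Then $\ell(\lambda+\mu)\le\ell(\lambda)+\ell(\mu)$, with equality exactly when $\lambda$ and $\mu$ share a closed chamber.

For dominant $\nu<\lambda$ we have $\ell(\nu)<\ell(\lambda)$. Indeed, $\nu$ lies in the convex hull of $W\lambda$, so the contribution of each $W$-orbit in $\Xi$ does not increase. The contribution of the roots strictly decreases.

Filter $\mathcal A_k$ by placing $M_\lambda(B_{\lambda,k})$ in degree $\ell(\lambda)$. Define $\mathcal G=\bigoplus_{\lambda\in\Lambda}P_k\bar t^{\,\lambda}$, with
$$f\bar t^{\,\lambda}\cdot g\bar t^{\,\mu}=f\cdot{}^\lambda\! g\ \bar t^{\,\lambda+\mu}$$
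if $\lambda$ and $\mu$ share a closed chamber, and with product zero otherwise. It contains the central subring $\mathcal G^\circ=\bigoplus_\lambda P^\circ\bar t^{\,n\lambda}$.

By (2), the assignment $M_\lambda(f)\mapsto\sum_{w\in W/W_\lambda}w(f)\bar t^{\,w\lambda}$ is an isomorphism $\operatorname{gr}\mathcal A_k\cong\mathcal G^W$. Under it, $\operatorname{gr}Z=(\mathcal G^\circ)^W$. To see this, note that by Corollary C(1) and (7), the symbols of central elements occur exactly at the coweights $n\lambda$, where they span $k\cdot F(B_{\lambda,1})$. This space equals $(P^\circ)^{W_\lambda}$ by (9) and Lemma 2(a).

The ring $\mathcal G^\circ$ is finitely generated of dimension $2r$, and $\mathcal G$ is a finite module over it. Taking $W$-invariants and then lifting generators shows that $Z$ is finitely generated of dimension $2r$, and that $\mathcal A_k$ is finite over $Z$.

**Step 3: codimension two.** For $\lambda$ in an open chamber, put $z_\lambda=\sum_{w\in W}\bar t^{\,nw\lambda}$. Then $\mathcal G[z_\lambda^{-1}]$ is a product of $|W|$ copies of $P_k\rtimes\Lambda$, permuted simply transitively by $W$. So $\operatorname{gr}\mathcal A_k$ is Azumaya of rank $n^{2r}$ over the union $U$ of the open sets $\{z_\lambda\ne0\}$.

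The preimage in $\operatorname{Spec}\mathcal G^\circ$ of the complement of $U$ is the product of $\operatorname{Spec}P^\circ$ with a scheme of dimension $r-1$. Since $0\neq\Delta\in P^\circ$, the set $\{\Delta=0\}\setminus U$ has dimension at most $2r-2$.

Let $\tilde Z\subset\tilde{\mathcal A}$ be the Rees algebras of $Z\subset\mathcal A_k$, with parameter $u$. Then $\tilde{\mathcal A}$ is a finite module of generic rank $n^{2r}$ over the domain $\tilde Z$. Near any point where its fibre is central simple of dimension $n^{2r}$, it is therefore locally free and Azumaya. So the set of such points is open, and it contains $U\subset\{u=0\}$.

Let $Y=\operatorname{Spec}Z/\mathfrak p$ be an irreducible component of the non-Azumaya locus of $\mathcal A_k$. By Step 1, $\Delta\in\mathfrak p$. The closure of $Y\times\mathbb G_m$ in $\operatorname{Spec}\tilde Z$ thus lies in $\{\Delta=0\}$ and misses $U$. Its fibre over $u=0$ is $\operatorname{Spec}\operatorname{gr}(Z/\mathfrak p)$, which is nonempty and has dimension $\dim Y$. Hence $\dim Y\le2r-2$. This proves part (1).

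**Step 4: the smooth locus.** Let $\Sigma$ be the fan of the arrangement $\Xi$. It is the fan over the faces of the polytope $\{\ell\le1\}$. As a $\mathcal G^\circ$-module, $\mathcal G$ is $P_k\otimes k[\Sigma]$, where $k[\Sigma]=\bigoplus_\lambda k\,\bar t^{\,\lambda}$ is the toric face ring. The toric face ring of the fan over the faces of a rational polytope is Cohen–Macaulay [St, IR].

So $\mathcal G$ is a Cohen–Macaulay $\operatorname{gr}Z$-module of pure dimension $2r$. If $|W|$ is invertible in $k$, the same holds for its direct summand $\operatorname{gr}\mathcal A_k=\mathcal G^W$.

Choose a filtered polynomial ring $S\to Z$, in $s$ variables, such that $\operatorname{gr}S\to\operatorname{gr}Z$ is surjective. Then
$$\operatorname{Ext}^i_{\operatorname{gr}S}(\operatorname{gr}\mathcal A_k,\operatorname{gr}S)=0\quad\text{for }i\ne s-2r.$$
The spectral sequence of a filtered free resolution gives the same vanishing for $\operatorname{Ext}^i_S(\mathcal A_k,S)$. So $\mathcal A_k$ is a maximal Cohen–Macaulay $Z$-module.

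By the Auslander–Buchsbaum formula, $\mathcal A_k$ is locally free over the smooth locus. There the non-Azumaya locus is the zero set of the determinant of
$$\mathcal A_k\otimes_Z\mathcal A_k^{\mathrm{op}}\to\operatorname{End}_Z(\mathcal A_k).$$
It is therefore empty or of codimension one. By part (1) it is empty. ∎

## 7. Torsion primes

The following example shows that some restriction on primes is needed in homology. Take $G=PGL_p$ with $p$ odd, $\mathbf N=0$, and coefficients in $\mathbb F_p$. Let $b\in H^3(BG;\mathbb F_p)$ be the reduction of the universal Brauer class. It is nonzero in the classical convolution algebra, since pushforward to a point recovers it.

Up to the Koszul sign, left and right multiplication by $b$ are the cap products with the Brauer classes of the two tautological $PGL_p$-bundles on $[\mathrm{Gr}/(G_{\mathcal O}\rtimes\mathbb C^*)]$. These two classes agree. On each component, both are the class of the gerbe given by a corresponding component of the same stack for $GL_p$.

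So $b$ lies in the graded centre of the quantum Coulomb branch. On the other hand, every nonzero $p$-th power of a homogeneous element of the classical algebra has even degree. Hence $b$ is not in the $\mathbb F_p[\hbar]$-span of the image of any lift of Frobenius.
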